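\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\A}{\mathcal A}
\newcommand{\dxdy}{\,\mathrm dx\,\mathrm dy}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title[Orbits in wandering domains are unbounded]
{A short proof that orbits in wandering domains are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

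\begin{document}

\begin{abstract}
We give a short proof of the theorem, due to Drach, Pardo-Sim\'on and
U\v{c}akar and to Ye, that no point in a wandering domain of a
transcendental meromorphic function has a bounded orbit. The entire case
is also due to Prochorov, Rempe and Waterman. Like these authors we
compare hyperbolic areas, but we replace their punctured spheres by the
open set of points that stay near the orbit for $m$ steps. The proof then
needs no periodic points, no Gauss--Bonnet formula and no convergence
theorem for hyperbolic metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\C\to\Chat$ be transcendental and meromorphic, possibly
entire. The \emph{Fatou set} $F(f)\subset\C$ consists of the points near
which all iterates of $f$ are defined and form a normal family. If
$U=U_0$ is a component of $F(f)$, then each image $f^n(U)$ lies in a
component $U_n$. One calls $U$ a \emph{wandering domain} when no two of
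the $U_n$ coincide. This note gives a new proof of two recent theorems.

\begin{maintheorem}[Entire functions; \cite{DPU,PRW,Ye2}]\label{thm:A}
If $f$ is a transcendental entire function, then no bounded set contains
all forward images of a wandering domain of $f$.
\end{maintheorem}

This is a consequence of the second theorem, which concerns the orbit of
a single point and allows poles.

\begin{maintheorem}[Meromorphic functions; \cite{DPU,Ye2}]\label{thm:B}
If $f\colon\C\to\Chat$ is a transcendental meromorphic function and $z$
lies in a wandering domain $U$ of $f$, then
\[
 \limsup_{n\to\infty}|f^n(z)|=\infty.
\]
\end{maintheorem}

\begin{remark}
Nothing is assumed about the poles or singular values of $f$, or about
the shape of the $U_n$. Since the iterates on $U$ are normal and omit
$\infty$, Theorem~\ref{thm:B} and Hurwitz's theorem give a subsequence of
them that tends to $\infty$ locally uniformly on $U$.
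\end{remark}

The strategy is that of Ye \cite{Ye1}. Given a bounded wandering orbit,
we take a small neighborhood $V$ of its closure and measure area in the
hyperbolic metric of
\[
 X_m=\{z: z,f(z),\dots,f^m(z)\in V\}.
\]
Along the orbit, $f$ can lose at most a fixed amount $C$ of this area,
whatever $m$ is. On the other hand, the tail of the orbit lies in a chain
of disjoint topological disks, each mapped injectively into the next. So
$f$ loses at least the area of the first disk, and this can be made
larger than $C$.

Section~\ref{sec:prelim} bounds the loss of area. In
Section~\ref{sec:proof} we construct the disks and prove both theorems.

\subsection{History of the question and earlier proofs}

Rational maps have no wandering domains \cite{Sul}, whereas entire
functions may have them \cite{Bak}. Whether the orbit of such a domain
can be bounded was asked by Eremenko and Lyubich \cite{EL}; see also
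\cite[Problems 2.77 and 2.87]{HL}. The meromorphic version is Question~8
in Bergweiler's survey \cite{Ber}.

In September 2026, Ye \cite{Ye1} proved Sullivan's theorem by comparing
the hyperbolic area of a wandering orbit with that of its image. Three
independent solutions of the bounded-orbit problem followed from this
idea. Prochorov, Rempe and Waterman \cite{PRW} treated entire functions,
as well as locally defined maps under a simple connectivity hypothesis.
Drach, Pardo-Sim\'on and U\v{c}akar \cite{DPU} and Ye \cite{Ye2} treated
all transcendental meromorphic functions.

These papers work in the complements of growing finite invariant sets,
made of repelling cycles in \cite{DPU,Ye2} and of preimages of boundary
points in \cite{PRW}. They show that the corresponding metrics converge,
and they use the Gauss--Bonnet formula to control the effect of removing
critical values. Our proof is simpler in three respects.
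\begin{enumerate}
\item There are no punctures to construct. The sets $X_m$ are bounded and
contain the closure of our chain of disks, so areas are finite by
compactness.
\item Critical values are not removed. Critical points are absorbed by
adding $\log|f'|^2$ to one subharmonic function. Only one metric is
involved, and Lemma~\ref{lem:loss} does the work of the chain of
estimates in \cite[Lemmas 2.1--2.5]{DPU}.
\item The disks are defined so that they are simply connected by the
maximum principle. The topology, universal covers and injectivity radii
of the $U_n$ play no role.
\end{enumerate}

Several ingredients are borrowed. The form of the estimate in
Lemma~\ref{lem:loss} comes from \cite[Theorem 3.1]{PRW} and
\cite[Lemma 2.5]{DPU}. Integrating a logarithmic ratio of metrics against
a cutoff function appears in \cite{Ye1,PRW,DPU}, and taking its positive
part is the device of \cite[Lemma 3.3]{PRW}. Comparing metrics by
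restricting a universal covering is standard; see
\cite[Proposition 3.4]{MRG}. Our disks are a variant of the trapped
components of \cite{PRW}, and Lemmas~\ref{lem:large}
and~\ref{lem:injective} adapt the shrinking, filling and normal form
arguments of \cite[Section 4]{DPU} and \cite[Lemma 4.3]{PRW}. No result
of these papers is used as an input.

\subsection*{AI disclaimer}
This note was written by an AI system. It has not been refereed or
formally verified.

\section{Preliminaries}\label{sec:prelim}

In this section $f\colon\C\to\Chat$ is any nonconstant meromorphic
function, and $V\subset\C$ is a bounded open set whose closure contains
no pole of $f$. We write $D(a,r)$ for an open Euclidean disk,
$\D=D(0,1)$, and $[t]_+=\max\{t,0\}$.

\subsection{Facts from hyperbolic geometry and function theory}

For a bounded open set $X\subset\C$, let $\rho_X$ be the hyperbolic
density, taken on each component and scaled so that
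$\rho_\D(z)=1/(1-|z|^2)$. Put $\A_X(E)=\int_E\rho_X^2\dxdy$, and
$f^*\rho_X=|f'|\cdot(\rho_X\circ f)$ on $f^{-1}(X)$.

A \emph{covering of $X$ centered at $x$} is a holomorphic universal
covering $p$ from $\D$ onto the component of $X$ containing $x$, with
$p(0)=x$. It is a local isometry; in particular $\rho_X(x)|p'(0)|=1$. We
use the curvature equation $\Delta\log\rho_X=4\rho_X^2$ and the
Schwarz--Pick inequality
\begin{equation}\label{eq:pick}
 \rho_X(h(0))\,|h'(0)|\le 1/r
 \qquad\text{for holomorphic } h\colon r\D\to X.
\end{equation}
For all of this see \cite{BM}.

We also need two facts about subharmonic functions
\cite[Sections 3.6 and 3.7]{Ran}. An isolated singularity is removable if
the function is bounded above near it. The distributional Laplacian of a
locally integrable subharmonic function is a positive measure.

\begin{lemma}[Omitted limits]\label{lem:omit}
Let $h_i\colon\D\to\C$ be holomorphic maps that omit a common disk. If
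$h_i(0)\to a\in\C$ and no $h_i$ takes the value $a$, then $h_i\to a$
locally uniformly.
\end{lemma}

\begin{proof}
The sequence is normal by Montel's theorem. Every limit function takes
the value $a$ at $0$, so it is constant by Hurwitz's theorem.
\end{proof}

\subsection{Comparison of a hyperbolic metric with its pullback}

\begin{lemma}[Bounded loss of area]\label{lem:loss}
For each compact set $K\subset V$ there is a constant
$C=C(f,V,K)<\infty$ with the following property. If $X\subset V$ is open
and $Y:=V\cap f^{-1}(X)$ is contained in $X$, then
\[
 \int_{K\cap Y}\bigl[\rho_X^2-(f^*\rho_X)^2\bigr]_+\dxdy\le C.
\]
\end{lemma}

\begin{proof}
Fix an open set $G$ with $K\subset G\Subset V$, and a nonnegative
$\chi\in C_c^\infty(G)$ equal to $1$ on $K$. Let $Z$ be the finite set of
zeros of $f'$ in $G$, and let $d=\diam V$. Choose $L$ so large that
$|f''|\le L$ on $V$ and, for all $z\in G$,
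\[
 \frac{|f'(z)|}{L}<\dist(z,\partial V),
 \qquad
 \delta(z):=\frac{|f'(z)|^2}{2L}\le d.
\]
For $z\in G\setminus Z$ there is then an inverse branch
\[
 g_z\colon D(f(z),\delta(z))\to V,\qquad g_z(f(z))=z.
\]
Indeed, on the circle $|\zeta-z|=|f'(z)|/L$ the linear Taylor term
$f'(z)(\zeta-z)$ has modulus $2\delta(z)$, and the remainder has modulus
at most $\delta(z)$. By Rouch\'e's theorem, $f$ takes each value in
$D(f(z),\delta(z))$ exactly once inside that circle. None of these
choices depends on $X$.

Define $u\colon G\setminus Z\to[0,\infty)$ by
\[
 u=\Bigl[\log\frac{\rho_X}{f^*\rho_X}\Bigr]_+\ \text{ on }Y,
 \qquad u=0\ \text{ off }Y.
\]
For $z\in Y\cap(G\setminus Z)$, let $p_z$ be a covering of $X$ centered
at $f(z)$. If $0<r\le1$, then
\begin{equation}\label{eq:key}
 p_z(r\D)\subset D(f(z),\delta(z))
 \quad\Longrightarrow\quad u(z)\le\log(1/r).
\end{equation}
This is \eqref{eq:pick} for the map $g_z\circ p_z\colon r\D\to Y\subset X$,
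which sends $0$ to $z$ with derivative of modulus $1/(f^*\rho_X)(z)$.

We apply \eqref{eq:key} twice. First, the Schwarz lemma gives
$|p_z(\zeta)-f(z)|\le d|\zeta|$, so we may take $r=\delta(z)/d$. Hence
\begin{equation}\label{eq:bound}
 0\le u\le\log(d/\delta)\qquad\text{on }G\setminus Z.
\end{equation}
Second, let points $x_i\in Y$ converge to a point
$a\in G\setminus(Y\cup Z)$. Then $f(a)\notin X$, so $p_{x_i}\to f(a)$
locally uniformly by Lemma~\ref{lem:omit}, while
$\delta(x_i)\to\delta(a)>0$. Thus \eqref{eq:key} applies at $x_i$, with
any given $r<1$, once $i$ is large. It follows that $u(x_i)\to0$, so $u$
is continuous on $G\setminus Z$.

On the open set $\{u>0\}$ the curvature equation gives
\[
 \Delta u=4\bigl(\rho_X^2-(f^*\rho_X)^2\bigr)>0,
\]
and at a zero of $u$ the sub-mean inequality is trivial. So $u$ is
subharmonic on $G\setminus Z$, where $\log\delta$ is harmonic. By
\eqref{eq:bound}, the function $v=u+\log\delta$ satisfies
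$\log\delta\le v\le\log d$, and so it extends subharmonically to $G$. Its
Laplacian is a positive measure $\mu$ that equals $\Delta u\dxdy$ on
$\{u>0\}$. The integrand in the lemma vanishes wherever $u=0$, and
therefore
\begin{align*}
 4\int_{K\cap Y}\bigl[\rho_X^2-(f^*\rho_X)^2\bigr]_+\dxdy
 &\le\int_G\chi\,\mathrm d\mu=\int_G v\,\Delta\chi\dxdy\\
 &\le\int_G\bigl(|\log\delta|+|\log d|\bigr)\,|\Delta\chi|\dxdy.
\end{align*}
The last integral does not involve $X$. It is finite because
$\log\delta$ has only logarithmic singularities.
\end{proof}

\subsection{Dynamical approximation by open sets}

The sets
\begin{equation}\label{eq:Xm}
 X_m=\{z: z,f(z),\dots,f^m(z)\in V\}\qquad(m\ge0)
\end{equation}
are open, and $V\cap f^{-1}(X_m)=X_{m+1}\subset X_m$. So
Lemma~\ref{lem:loss} applies to all of them with the same constant.

\begin{lemma}[Limits of coverings]\label{lem:limit}
Let $x\in F(f)$ lie in every $X_m$, and let $p_m$ be a covering of $X_m$
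centered at $x$. Then a subsequence of $(p_m)$ converges locally
uniformly to a holomorphic map $h$ from $\D$ into the Fatou component
containing $x$.
\end{lemma}

\begin{proof}
The $p_m$ are uniformly bounded, so a subsequence has a limit $h$, with
$h(0)=x$. For $m\ge k$ the map $f^k\circ p_m$ takes values in $V$. By
induction on $k$, each $f^k\circ h$ is holomorphic with values in
$\overline V$. Hence $h(\D)$ is either $\{x\}$ or a domain on which the
iterates are uniformly bounded. In both cases it is a connected subset of
$F(f)$ containing $x$.
\end{proof}

\section{Proof of Main Theorems \ref{thm:A} and \ref{thm:B}}
\label{sec:proof}

Suppose, for a contradiction, that a point $z_0$ of a wandering domain
$U$ has a bounded orbit $z_n=f^n(z_0)$. The closure $S$ of this orbit is
compact and $f(S)\subset S$, so $S$ contains no pole. Each $a\in S$
therefore has a neighborhood on which
\begin{equation}\label{eq:normal}
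 f=f(a)+\phi^q,\qquad \phi\text{ holomorphic and injective},\quad q\ge1.
\end{equation}
Cover $S$ by finitely many of these neighborhoods, belonging to points
$a_1,\dots,a_\ell$. Choose $\eta>0$ so that every disk $D(z,3\eta)$ with
$z\in S$ lies in one of them, and put
\[
 K=\{z:\dist(z,S)\le\eta\},\qquad V=\{z:\dist(z,S)<2\eta\}.
\]
Then $\overline V$ contains no pole. Consider the points that follow the
orbit from time $n$ on:
\[
 T_n=\{z:|f^k(z)-z_{n+k}|\le\eta\text{ for all }k\ge0\}\subset K.
\]
If $z_n\in\Int T_n$, let $W_n$ be the component of $\Int T_n$ that
contains $z_n$.

\begin{lemma}[The domains $W_n$ are large]\label{lem:large}
Fix $s\in(0,1)$. For all large $n$, the domain $W_n$ is defined, and
every holomorphic map $h\colon\D\to U_n$ with $h(0)=z_n$ sends $s\D$ into
$W_n$.
\end{lemma}

\begin{proof}
We claim that, for all large $n$, every such $h$ satisfies
$|h-z_n|\le\eta$ on $s\D$. Otherwise there are counterexamples
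$h_i\colon\D\to U_{n_i}$ with $0<n_1<n_2<\cdots$. Passing to a
subsequence, we may assume that $z_{n_i}\to a$ and, since the $U_n$ are
disjoint, that no $U_{n_i}$ contains $a$. All $h_i$ omit $U_0$. By
Lemma~\ref{lem:omit}, $h_i\to a$ uniformly on $s\D$, a contradiction.

Applying the claim to the maps $f^k\circ h\colon\D\to U_{n+k}$, $k\ge0$,
gives $h(s\D)\subset T_n$. The choice $h(\zeta)=z_n+\varepsilon\zeta$
with small $\varepsilon>0$ shows that $z_n\in\Int T_n$. For general $h$,
the set $h(s\D)$ is $\{z_n\}$ or a domain containing $z_n$, so it lies in
$W_n$.
\end{proof}

\begin{lemma}[Simple connectivity and injectivity]\label{lem:injective}
For all large $n$, the domain $W_n$ is simply connected, it lies in
$U_n$, and $f$ maps it injectively into $W_{n+1}$.
\end{lemma}

\begin{proof}
The iterates are uniformly bounded on $W_n$, so $W_n\subset U_n$. Since
$f$ is open and $f(T_n)\subset T_{n+1}$, we have $f(W_n)\subset W_{n+1}$.

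Let $\gamma\subset W_n$ be a Jordan curve with interior $\Omega$. If
$f^k$ is holomorphic near $\overline\Omega$, then the bound
$|f^k-z_{n+k}|\le\eta$ passes from $\gamma$ to $\overline\Omega$ by the
maximum principle. Then $f^k(\overline\Omega)\subset K$ contains no pole,
so $f^{k+1}$ is also holomorphic near $\overline\Omega$. By induction
$\Omega\subset T_n$, and hence $\Omega\subset W_n$. Thus $W_n$ is simply
connected.

Finally, \eqref{eq:normal} holds on $D(z_n,3\eta)\supset W_n$ for some
$a\in\{a_1,\dots,a_\ell\}$. For large $n$, the component $U_{n+1}$
contains none of $f(a_1),\dots,f(a_\ell)$. The function
$w\mapsto w-f(a)$ then has a holomorphic $q$-th root $\psi$ on the simply
connected domain $W_{n+1}$. On $W_n$ we have $(\psi\circ f)^q=\phi^q$, so
$\psi\circ f$ is $\phi$ times a root of unity. As $\phi$ is injective, so
is $f|_{W_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
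Let $C=C(f,V,K)$ be the constant of Lemma~\ref{lem:loss}, and let $X_m$
be as in \eqref{eq:Xm}. Choose $0<r<s<1$ with
\[
 \A_\D(r\D)=\frac{\pi r^2}{1-r^2}>C,
\]
and then $N$ such that Lemmas~\ref{lem:large} and~\ref{lem:injective}
hold for all $n\ge N$.

Put $W=\bigcup_{n\ge N}W_n$. The $W_n$ are disjoint, so $f$ maps $W$
injectively into $W\setminus W_N$. Moreover $\overline W\subset K$ and
$f(\overline W)\subset\overline W$. Hence $\overline W$ is a compact
subset of every $X_m$, and $\A_{X_m}(W)<\infty$. A change of variables
and Lemma~\ref{lem:loss} give, for every $m$,
\begin{equation}\label{eq:upper}
 \A_{X_m}(W_N)\le\A_{X_m}(W)-\A_{X_m}(f(W))
 =\int_W\bigl(\rho_{X_m}^2-(f^*\rho_{X_m})^2\bigr)\dxdy\le C.
\end{equation}

Now take $p_m$ and $h\colon\D\to U_N$ from Lemma~\ref{lem:limit}, with
$x=z_N$. By Lemma~\ref{lem:large}, $h(r\overline\D)$ is a compact subset
of $W_N$, so $p_m(r\D)\subset W_N$ for some $m$. Since $W_N$ is a simply
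connected subdomain of $X_m$, the covering $p_m$ maps the component of
$p_m^{-1}(W_N)$ containing $0$ conformally onto $W_N$. This component
contains $r\D$. Therefore
\[
 \A_{X_m}(W_N)\ge\A_\D(r\D)>C,
\]
contrary to \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The forward images of a wandering domain contain the orbit of each of its
points, and these orbits are unbounded by Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}
Transcendence was never used, so the argument also proves Sullivan's
theorem. If a rational map had a wandering domain $U$, we could conjugate
it so that $\infty\in U$. The components $U_1,U_2,\dots$ would then lie
in a bounded subset of $\C$, and the proof above would apply to $U_1$.
\end{remark}

\end{document}
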